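\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\la}{\lambda_D}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}
\newcommand{\tz}{\tilde\theta}
\newcommand{\tp}{\tilde\phi}
\newcommand{\tU}{\tilde U}
\newcommand{\tE}{\tilde E}
\newcommand{\en}{\mathsf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathscr F}
\newcommand{\df}[1]{\left[#1\right]^{\sim}}
\newcommand{\av}[1]{\langle #1\rangle}

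\begin{document}

\title[Shock profiles for the NSFP system: a short proof]
{A short proof of the existence and stability of
Navier--Stokes--Fourier--Poisson shock profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan and Li proved that the one-dimensional Navier--Stokes--Fourier--Poisson
system with Boltzmann electrons has small-amplitude shock profiles, and that
these are asymptotically stable, up to a shift, under small $H^2$ perturbations
with no mass condition. We give short proofs of both theorems in full. The main
step replaces the perturbation of the electric field by a fixed Fourier
multiplier applied to the volume perturbation. The potential then drops out of
the energy, and the Poisson equation is never differentiated in time. The
$a$-contraction estimate reduces to the positivity of two quadratic forms on
$\R^3$, and the derivative estimates reduce to those of a linear system with
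constant coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Viscous, heat-conducting ions on the line, in a background of Boltzmann
electrons, obey the Navier--Stokes--Fourier--Poisson (NSFP) system
\begin{equation}\label{eq:NSFP}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x-\rho\phi_x=\mu u_{xx},\\
\bigl(\rho(\frac12u^2+c_v\theta)\bigr)_t
+\bigl(\rho u(\frac12u^2+c_v\theta)+up\bigr)_x-\rho u\phi_x
=(\mu uu_x+\kappa\theta_x)_x,\\
\la^2\phi_{xx}=\rho-e^{-\phi}.
\end{cases}
\end{equation}
Here $\rho>0$, $u$, $\theta>0$ and $\phi$ are the density, velocity, temperature
and potential, $p=\rho\theta$, and $c_v=1/(\gamma-1)$. The constants $\gamma>1$
and $\mu,\kappa,\la>0$ are fixed.

By a shock profile we mean a smooth solution depending only on $\zeta=x-st$ for
which $(\rho,u,\theta,\phi,\phi')$ tends to distinct states
$(\rho_\pm,u_\pm,\theta_\pm,\phi_\pm,0)$ as $\zeta\to\pm\infty$, with
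$\phi_\pm=-\log\rho_\pm$. As in \cite{DL}, the left state is
$(\rho_-,u_-,\theta_-)=(1,0,\theta_0)$ with $\theta_0>0$. Quasineutral states
behave like a gas with pressure and internal energy
\[
P=\frac{\theta+1}{v},\qquad \en=c_v\theta-\log v,\qquad\text{where } v=\frac1\rho .
\]
At the left state this gas has pressure $P_0=\theta_0+1$ and sound speed
$c_0=\sqrt{\gamma\theta_0+1}$. Its Rankine--Hugoniot conditions are
\begin{equation}\label{eq:RH}
[\rho(u-s)]=[\rho(u-s)u+P]=[\rho(u-s)(\tfrac12u^2+\en)+uP]=0,
\qquad [f]:=f_+-f_-,
\end{equation}
and the Lax inequalities for a $3$-shock are
\begin{equation}\label{eq:Lax}
0<s<c_0,\qquad u_++\sqrt{\gamma\theta_++1}<s.
\end{equation}

For isothermal ions, Duan, Liu and Zhang \cite{DLZ} constructed weak profiles by
the center-manifold method of Majda and Pego \cite{MP} and proved their stability
under perturbations of zero mass. Kang, Kwon and Shim \cite{KKS} removed the mass
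condition. They used $a$-contraction with shifts, a weighted form of the
relative-entropy method \cite{Da,Di} that was developed for the Navier--Stokes
equations by Kang and Vasseur \cite{KV} and extended to heat-conducting gases by
Kang, Vasseur and Wang \cite{KVW}. Meng \cite{Me} and Kwon, Meng and Vasseur
\cite{KMV} gave a streamlined version for general systems. It assumes a local
flux and a positive definite viscosity matrix, so it does not cover
\eqref{eq:NSFP}. For \eqref{eq:NSFP} itself, existence and stability are due to
Duan and Li \cite{DL}. Li and Yuan \cite{LY} also obtained existence, with
stability in the zero-mass case, and Bian, Shi and Xie \cite{BSX} treated
superpositions with a contact wave and a rarefaction.

Our purpose is to give a simpler proof of the two theorems of \cite{DL}. The
first concerns existence.

\begin{theorem}[Existence]\label{thm:ex}
There are $\varepsilon_*,\vartheta>0$ and a neighborhood $\mathcal N$ of
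$(1,\theta_0,0,0)$ with the following property. Suppose that \eqref{eq:RH} and
\eqref{eq:Lax} hold, that $\varepsilon:=1-\rho_+>0$, and that
$\varepsilon+|\theta_+-\theta_0|\le\varepsilon_*$. Then \eqref{eq:NSFP} has a
shock profile $(\rho^S,u^S,\theta^S,\phi^S)$ with these end states, and
$u^S=s(1-1/\rho^S)$. Up to translation, it is the only one for which
$(\rho,\theta,\phi,\phi')$ stays in $\mathcal N$. It satisfies
\begin{equation}\label{eq:mono}
\theta^S\ge\theta_0/2,\qquad(\rho^S)'<0,\qquad
C^{-1}|(\rho^S)'|\le(\phi^S)'\le C|(\rho^S)'|.
\end{equation}
If $\rho^S(0)=1-\varepsilon/2$, then for all $k\ge0$ and $\pm\zeta\ge0$,
\begin{equation}\label{eq:decay}
\bigl|\partial_\zeta^k(\rho^S-\rho_\pm,u^S-u_\pm,\theta^S-\theta_\pm,
\phi^S-\phi_\pm)\bigr|\le C_k\varepsilon^{k+1}e^{-\vartheta\varepsilon|\zeta|}.
\end{equation}
The constants $C$ and $C_k$ do not depend on $\varepsilon$.
\end{theorem}

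Stability is formulated in the Lagrangian mass coordinate, again called $x$. Put
$U=(v,u,\theta)$ and
\[
\tau=\frac{\mu u_x}{v},\qquad q=\frac{\kappa\theta_x}{v},\qquad E=\frac{\phi_x}{v}.
\]
The system becomes
\begin{equation}\label{eq:Lag}
\begin{cases}
v_t=u_x,\\
u_t+p_x=\tau_x+E,\\
c_v\theta_t+pu_x=q_x+\tau u_x,\\
\la^2E_x=1-ve^{-\phi}.
\end{cases}
\end{equation}
Written in the variable $\xi$ with $\mathrm d\xi=\rho^S\mathrm d\zeta$, the
profile gives a solution $(U^S,\phi^S)(x-\sigma t)$ of \eqref{eq:Lag}, with
$\sigma=s$.

\begin{theorem}[Stability]\label{thm:st}
After decreasing $\varepsilon_*$, there is $\varepsilon_0>0$, independent of
$\varepsilon$, such that the following holds. If
$\|U_{\rm in}-U^S\|_{H^2}<\varepsilon_0$, then \eqref{eq:Lag} has a unique global
solution with $U(0)=U_{\rm in}$, and there is $X\in C^1([0,\infty))$ with $X(0)=0$
for which
\[
(\tU,\tp)(t,x):=(U,\phi)(t,x)-(U^S,\phi^S)(x-\sigma t-X(t))
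\]
belongs to $C([0,\infty);H^2\times H^3)$ and satisfies
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\bigl(\|(\tU,\tp)(t)\|_{L^\infty}+|\dot X(t)|\bigr)=0.
\end{equation}
\end{theorem}

We now describe the simplifications and the ideas that we borrow. For Theorem
\ref{thm:ex} we keep the integrated traveling-wave system and the center manifold
used in \cite{DLZ,DL}. We solve \eqref{eq:RH} explicitly for $s^2$ and read the
spectrum from a scalar dispersion relation. Interpolating the reduced vector field
between its two known zeros then gives the orbit and its sharp logistic shape in
one step. There is no need to count stable directions or to rule out further
equilibria separately.

The larger gain is in Theorem \ref{thm:st}, and it has three sources.

First, the proofs in \cite{KKS,DL} add to the relative entropy a weighted,
variable-coefficient expression in $\tv,\tp_x,\tp_{xx}$. Differentiating it
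produces many remainders and calls for weighted, differentiated and
time-differentiated Poisson estimates. We show instead that
$\tE\approx J\tv_x$, where $J=(1-\la^2\partial_x^2)^{-1}$, with an error that is
small compared with the dissipation (Lemma \ref{lem:Poisson}). The only correction
needed is then the unweighted form $-\frac12\int\tv(1-J)\tv$. This is what the
functional of \cite{KKS,DL} becomes if its coefficients are frozen and $\tp$ is
replaced by $J\tv$. Its time derivative is given by the mass equation alone.

Second, we fix one large constant in both the weight and the shift. Constants
independent of the amplitude are used in this way in \cite{Me,KMV}, and such
weights go back to Goodman \cite{Go}. We compute the relative entropy in terms of
volume and entropy, and split the whole vector $\tU$ into its mean and its
fluctuation across the shock. With the Poincar\'e inequality of \cite{KV} and
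Finsler's lemma \cite{Fi}, the leading-order estimate becomes a computation on a
single vector (Lemma \ref{lem:forms}).

Third, the same approximation of $\tE$ turns the perturbation equations into a
constant-coefficient system with small forcing. Its natural energy and the usual
cross term (see \cite{Ka}) control the first and second derivatives together.

Sections \ref{sec:ex} and \ref{sec:st} prove Theorems \ref{thm:ex} and
\ref{thm:st}. Apart from textbook analysis, the only result quoted without proof
is the center-manifold theorem, stated in Appendix \ref{app:cm}. Local
solvability is proved in Appendix \ref{app:loc}. Unless we say otherwise, the
constants $c,C>0$ and those in $O(\cdot)$ depend only on
$\gamma,\theta_0,\mu,\kappa,\la$. We write $\|\cdot\|$ for the $L^2(\R)$ norm, and
we set
\begin{equation}\label{eq:const}
\delta=v_+-1=\frac{\varepsilon}{1-\varepsilon},\qquad
m=1+\frac{\gamma(\gamma+1)\theta_0}2,\qquad
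d=\mu c_0^2+\frac{\kappa\theta_0}{c_v^2},\qquad b=\frac{c_0m}{d}.
\end{equation}

\section{Existence of the shock profiles}\label{sec:ex}

We derive a first-order system for the profile, linearize it at the left state,
and reduce it to a scalar equation of logistic type. In this section $E=\phi'$.

\subsection{The profile equations and the shock speed}

The mass equation gives $\rho(u-s)=-s$, that is, $u=-s(v-1)$. Put
$\Pi=e^{-\phi}-\frac12\la^2E^2$. By the Poisson equation,
\[
\Pi'=-E/v,\qquad\text{and hence}\qquad \Pi v'=(v\Pi+\phi)'.
\]
The momentum equation, and the energy equation minus $u$ times the momentum
equation, are
\[
\mu u''=(s^2v+p+\Pi)',\qquad \kappa\theta''=-sc_v\theta'+(p-\mu u')u'.
\]
Integrate the first, substitute the resulting value of $p-\mu u'$ in the second,
and integrate again. For $Y=(v,\theta,\phi,E)$ this gives
\begin{equation}\label{eq:ODE}
\begin{cases}
\mu s\,v'=P_0-s^2(v-1)-\theta/v-\Pi,\\
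(\kappa/s)\,\theta'=-c_v(\theta-\theta_0)-P_0(v-1)+\frac12s^2(v-1)^2+v\Pi+\phi-1,\\
\phi'=E,\qquad\la^2E'=1/v-e^{-\phi}.
\end{cases}
\end{equation}
The constants of integration are forced: with any other choice, $v'$ or $\theta'$
would have a nonzero limit at $-\infty$. These steps are reversible. Writing
\eqref{eq:ODE} as $Y'=\sF(Y,s)$, we see that shock profiles are exactly its orbits
from $Y_-=(1,\theta_0,0,0)$ to $Y_+=(v_+,\theta_+,\log v_+,0)$.

The point $Y_-$ is an equilibrium for every $s>0$. Conditions \eqref{eq:RH} read
\[
u_+=-s\delta,\qquad\frac{\theta_++1}{v_+}=P_0-s^2\delta,\qquad
c_v(\theta_+-\theta_0)-\log v_++P_0\delta-\tfrac12s^2\delta^2=0,
\]
so the end states determine $s$, and $Y_+$ is an equilibrium too. The second
relation gives $\theta_+-\theta_0=\delta(P_0-s^2(1+\delta))$. Substituting this in
the third,
\begin{equation}\label{eq:speed}
s^2=\frac{(c_v+1)P_0-\delta^{-1}\log(1+\delta)}{c_v+(c_v+\frac12)\delta}
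=c_0^2-m\delta+O(\delta^2),
\end{equation}
because $(c_v+1)P_0-1=c_vc_0^2$ and $c_0^2+(c_0^2-1)/(2c_v)=m$. As $s>0$, we obtain
$|s-c_0|+|Y_+-Y_-|\le C\delta$.

\subsection{The spectrum at the sonic state}

The linearization of \eqref{eq:ODE} at $Y_-$ is
\[
\mu sZ_1'=(\theta_0-s^2)Z_1-Z_2+Z_3,\quad
\frac\kappa sZ_2'=-\theta_0Z_1-c_vZ_2,\quad Z_3'=Z_4,\quad\la^2Z_4'=Z_3-Z_1.
\]
Eliminating $Z_2,Z_3,Z_4$, we find that its characteristic polynomial is
\[
(\mu s)^{-1}(\Lambda+sc_v/\kappa)(\Lambda^2-\la^{-2})\,\Delta(\Lambda,s),
\]
where
\[
\Delta(\Lambda,s)=\mu s\Lambda+s^2-\theta_0-\frac{\theta_0}{c_v+\kappa\Lambda/s}
-\frac1{1-\la^2\Lambda^2}.
\]
For real $\omega\ne0$ we have
$\omega^{-1}\operatorname{Im}\Delta(i\omega,s)\ge\mu s>0$. Near
$(\Lambda,s)=(0,c_0)$,
\begin{equation}\label{eq:Delta}
\Delta(\Lambda,s)=s^2-c_0^2+\frac d{c_0}\Lambda
+O\bigl(|\Lambda|^2+|\Lambda||s-c_0|\bigr).
\end{equation}
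Thus the only eigenvalue of $\partial_Y\sF(Y_-,c_0)$ on the imaginary axis is
$0$, and it is algebraically simple. Its eigenvector is
$R_0=(1,-\theta_0/c_v,1,0)$.

\subsection{Reduction to a scalar equation}

Theorem \ref{thm:cm} therefore applies. We use its notation.

\begin{proposition}\label{prop:orbit}
For small $\delta>0$, system \eqref{eq:ODE} has an orbit from $Y_-$ to $Y_+$
inside $\mathcal N_3$, unique up to translation. Along it $1<v<v_+$, and
\begin{gather}
v'=(b+O(\delta))(v-1)(v_+-v),\qquad Y'=(R_0+O(\delta))v',\label{eq:logistic}\\
|\partial_\zeta^kY|\le C_k\delta^{k-1}v'\qquad(k\ge1).\label{eq:higher}
\end{gather}
\end{proposition}

\begin{proof}
Take $n=3$, and let $g(v,s)$ be the first component of $\sF(\cY(v,s),s)$. Since
$\sF$ is tangent to the curve $\cY(\cdot,s)$,
\begin{equation}\label{eq:tangent}
\sF(\cY(v,s),s)=g(v,s)\cY_v(v,s).
\end{equation}
Both equilibria lie on this curve, so $g(1,s)=g(v_+,s)=0$. Differentiating
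\eqref{eq:tangent} at $v=1$ shows that $\Lambda=g_v(1,s)$ is an eigenvalue of
$\partial_Y\sF(Y_-,s)$ with eigenvector $\cY_v(1,s)$. In particular
$g_v(1,c_0)=0$, so $\Lambda=O(\delta)$ and $\Delta(\Lambda,s)=0$. By
\eqref{eq:speed} and \eqref{eq:Delta}, $\Lambda=b\delta+O(\delta^2)$.

On the other hand, the error formula for linear interpolation on $[1,v_+]$ gives
\[
g(v,s)=\bigl(-\tfrac12g_{vv}(1,c_0)+O(\delta)\bigr)(v-1)(v_+-v).
\]
Comparing slopes at $v=1$, we see that the first factor is $b+O(\delta)$, which is
positive. Hence $v'=g(v,s)$ has a solution increasing from $1$ to $v_+$, and
$Y=\cY(v,s)$ solves \eqref{eq:ODE}. It is smooth because $\sF$ is, and it
satisfies \eqref{eq:logistic} because $\cY_v=R_0+O(\delta)$. Any other connecting
orbit in $\mathcal N_3$ lies on the same curve. Its first component solves the
same scalar equation and takes a value in $(1,v_+)$, so it is a translate.

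For \eqref{eq:higher} we pass to a smoother manifold, as in \cite{DL}. Fix $k$ and
take $n=k+3$. If $\delta$ is below some $\delta_k>0$, the orbit lies in
$\mathcal N_n$, so we may take $\cY$ and $g$ of class $C^n$. Put
$y=(v-1)/\delta$ and $G(y)=\delta^{-2}g(1+\delta y,s)$. Since $G(0)=G(1)=0$ and
$G''=g_{vv}$, the function $G$ is bounded in $C^n[0,1]$ uniformly in $\delta$.
Moreover $\partial_\zeta=\delta G\partial_y$ and $v'=\delta^2G$, so
\[
|\partial_\zeta^kY|=\delta^{k+1}\bigl|(G\partial_y)^{k-1}(G\cY_v)\bigr|
\le C_k\delta^{k+1}G=C_k\delta^{k-1}v'.
\]
If $\delta\ge\delta_k$, differentiating \eqref{eq:ODE} gives
$|\partial_\zeta^kY|\le C_k|Y'|$, which is \eqref{eq:higher} with a larger $C_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}

Let $\mathcal N$ be the image of $\mathcal N_3$ under $v\mapsto1/v$. Proposition
\ref{prop:orbit} gives existence, uniqueness and \eqref{eq:mono}. We may assume
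$\varepsilon\le\frac12$. Then $\varepsilon\le\delta\le2\varepsilon$, and the
normalization means $y(0)=\frac{1-\varepsilon}{2-\varepsilon}\in[\frac13,\frac12]$.
By \eqref{eq:logistic}, $\bigl(\log\frac y{1-y}\bigr)'\ge b\delta/2$. Therefore
\[
|Y-Y_\pm|+\delta^{-1}v'\le C\delta e^{-b\delta|\zeta|/2}\qquad(\pm\zeta\ge0).
\]
Together with \eqref{eq:higher}, $\rho=1/v$ and $u=-s(v-1)$, this proves
\eqref{eq:decay} with $\vartheta=b/2$.\qed

\section{Asymptotic stability of the shock profiles}\label{sec:st}

After fixing notation, we choose the weight and the shift and state the a priori
estimate. Sections \ref{sec:Poisson}--\ref{sec:der} provide the bounds needed to
prove it, and Section \ref{sec:close} completes the proof of Theorem
\ref{thm:st}.

\subsection{The effective gas and the shifted profile}

Let $S=c_v\log(\theta/\theta_0)+\log v$ and $V=(v,S)$. As functions of $V$,
\begin{equation}\label{eq:thermo}
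P=\theta_0e^{S/c_v}v^{-\gamma}+v^{-1},\qquad\nabla\en=(-P,\theta).
\end{equation}
The Poisson equation gives $E=-\Pi_x$, with $\Pi=e^{-\phi}-\frac12\la^2E^2$ as
before. As in \cite{KKS,DL}, we put
\[
F=\frac1v-\Pi=\la^2\Bigl(\frac{E_x}v+\frac{E^2}2\Bigr).
\]
The fluid equations in \eqref{eq:Lag} then take the form
\begin{equation}\label{eq:gas}
v_t=u_x,\qquad u_t=(\tau+F-P)_x,\qquad\theta S_t=q_x+\tau u_x.
\end{equation}

If $f$ is any expression in $(U,\phi)$ and their $x$-derivatives, $\bar f$ denotes
its value on the shifted profile $(U^S,\phi^S)(x-\sigma t-X(t))$, and
$\tilde f=\df f=f-\bar f$. Set
\[
w=\bar v_x,\qquad y=\frac{\bar v-1}\delta,\qquad r=(1,-c_0,-\theta_0/c_v),\qquad
\av f=\frac1\delta\int_\R wf\dd x=\int_0^1f\dd y.
\]
Since $\partial_\xi=v^S\partial_\zeta$, Proposition \ref{prop:orbit} gives
\begin{equation}\label{eq:profile}
w=(b+O(\delta))\delta^2y(1-y),\qquad\bar U_x=(r+O(\delta))w,\qquad
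|\partial_x^k(\bar U,\bar\phi)|\le C_k\delta^{k-1}w
\end{equation}
for $k\ge1$. In particular $0<w\le C\delta^2$ and $\|w\|^2\le C\delta^3$.

\subsection{Choice of the weight and the shift}

For $z\in\R^3$ define
\begin{align*}
P_1(z)&=z_3-P_0z_1,&
H_2(z)&=\tfrac12\bigl(P_0z_1^2+z_2^2+c_vz_3^2/\theta_0\bigr),\\
\ell(z)&=-c_0z_2-P_1(z),& Q(z)&=c_0H_2(z)-z_2P_1(z),\\
D(z)&=\mu z_2^2+\kappa z_3^2/\theta_0,&
B(z)&=\tfrac12c_0\nabla^2P(1,0)[\hat z,\hat z].
\end{align*}
Here the Hessian is taken in $V$, and $\hat z=(z_1,z_1+c_vz_3/\theta_0)$ is the
differential of $U\mapsto V$ at the left state, applied to $z$. In the energy
identity, $Q$ will come from the weight, $\ell^2$ from the shift, $D$ from
diffusion, and $B$ from the compression in the shock.

\begin{lemma}\label{lem:forms}
There is $K>0$ such that the quadratic forms $KQ+K\ell^2-B$ and
$KQ+\frac32bD-B$ are positive definite.
\end{lemma}

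\begin{proof}
We use Finsler's observation: if a quadratic form $Q_1$ is nonnegative and $Q_2>0$
at the nonzero vectors where $Q_1=0$, then $KQ_1+Q_2$ is positive definite for all
large $K$. Indeed, $Q_1$ has a positive lower bound on the compact set
$\{|z|=1,\ Q_2\le0\}$.

Since $c_0^2=P_0+\theta_0/c_v$,
\[
2c_0Q(z)=P_0(c_0z_1+z_2)^2
+\frac{c_v}{\theta_0}\Bigl(c_0z_3-\frac{\theta_0}{c_v}z_2\Bigr)^2.
\]
So $Q\ge0$, and $Q$ vanishes exactly on $\R r$. By \eqref{eq:const} and
\eqref{eq:thermo},
\[
\ell(r)=2c_0^2,\qquad D(r)=d,\qquad B(r)=\tfrac12c_0P_{vv}(1,0)=c_0m=bd.
\]
Hence $Q+\ell^2$ is positive definite, and $\frac32bD-B$ is positive at $r$.
\end{proof}

We fix this $K$, which does not depend on $\delta$, and define
\begin{equation}\label{eq:shift}
a=1+K(\bar v-1),\qquad\dot X=-K\ell(\av{\tU}),\qquad X(0)=0.
\end{equation}
Call $(U,\phi)$ a \emph{strong solution} on $[0,T]$ if $v,\theta>0$, its difference
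from $(U^S,\phi^S)(x-\sigma t)$ lies in $C([0,T];H^2\times H^3)$, and the $u$ and
$\theta$ components of this difference lie in $L^2(0,T;H^3)$. For such a solution,
the right-hand side of the equation for $X$ is continuous in $t$ and globally
Lipschitz in $X$, by \eqref{eq:profile}. Thus $X\in C^1([0,T])$ is well defined,
and $(\tU,\tp)$ lies in the same spaces.

\subsection{The a priori estimate}

At each time put
\[
\eta=\delta+\|\tU\|_{H^2},\qquad\cG=\int_\R w|\tU|^2\dd x,\qquad
\cD=\cG+\|\tv_x\|_{H^1}^2+\|(\tu_x,\tz_x)\|_{H^2}^2.
\]

\begin{proposition}\label{prop:apriori}
There are $\delta_0,\varepsilon_1>0$ and $C_0\ge1$, independent of $T$ and
$\delta$, such that if $\delta\le\delta_0$ and a strong solution on $[0,T]$
satisfies $\sup_t\|\tU\|_{H^2}\le\varepsilon_1$, then
\[
\sup_{0\le t\le T}\|\tU(t)\|_{H^2}^2+\int_0^T\cD\dd t\le C_0\|\tU(0)\|_{H^2}^2.
\]
\end{proposition}

In its proof $\eta$ is small, and all errors will be $O(\eta\cD)$. By
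\eqref{eq:shift}, $|\dot X|\le C\av{|\tU|}$, and by Cauchy--Schwarz,
$\delta\av{|\tU|}^2\le\cG$. Therefore
\begin{equation}\label{eq:small}
|\dot X|\le C\|\tU\|_{L^\infty}\le C\eta,\qquad
|\dot X|\int_\R w|\tU|\dd x\le C\cG,\qquad
\|w\tU\|+\|w\dot X\|\le C\delta\cG^{1/2}.
\end{equation}
The symbol $\cR$ stands for any function with $\|\cR\|\le C\eta\cD^{1/2}$. By
\eqref{eq:small}, this includes every function bounded pointwise by
$C(\eta|\tU_x|+w|\tU|+w|\dot X|)$.

We also use a standard fact about products. If $\psi$ is smooth and vanishes at
the left state, then $\psi(U)=\bar\psi+\tilde\psi$ with
$\|\bar\psi\|_{W^{2,\infty}}+\|\tilde\psi\|_{H^2}\le C\eta$. Hence
\begin{equation}\label{eq:mult}
\|\psi(U)f\|_{H^k}\le C\eta\|f\|_{H^k}\qquad(k=0,1,2).
\end{equation}
An example is $\beta:=1/v-1$.

\subsection{The Poisson equation}\label{sec:Poisson}

The Fourier multiplier $J=(1-\la^2\partial_x^2)^{-1}$ is self-adjoint and maps
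$H^k$ to $H^{k+2}$. Its symbol shows that $0\le J\le1$ and
$\|(1-J)f\|\le C\|f_x\|$.

\begin{lemma}\label{lem:Poisson}
If $\delta$ and $\|\tv\|_{H^2}$ are small, the Poisson equation has exactly one
solution with $\tp\in H^3$. The map $\tv\mapsto\tp$ vanishes at $0$ and is
Lipschitz from a small ball of $H^2$ to $H^3$, uniformly in $\delta$ and in the
translation of the profile. Moreover,
\begin{gather}
\|\tE-J\tv_x\|_{H^2}\le C\eta\|\tv_x\|+C\|w\tv\|\le C\eta\cD^{1/2},\label{eq:E}\\
\tilde F=-(1-J)\tv+\cR.\label{eq:F}
\end{gather}
\end{lemma}

\begin{proof}
After subtraction of the profile, the Poisson equation reads
\[
\tp=J\bigl(\la^2\partial_x\df{\beta\phi_x}+\df{ve^{-\phi}+\phi}\bigr).
\]
Both $\beta$ and $\partial_\phi(ve^{-\phi}+\phi)$ vanish at the left state. So on
the ball $\|\tp\|_{H^3}\le\varrho$, the right-hand side has Lipschitz constant
$C(\delta+\|\tv\|_{H^2}+\varrho)$ in $\tp$, as a map into $H^3$. It has Lipschitz
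constant $C$ in $\tv\in H^2$, and it vanishes at $\tv=\tp=0$. The contraction
principle gives the solution and its Lipschitz dependence.

If $(v_1,\phi_1)$ and $(v_2,\phi_2)$ are two solutions, test the difference of
their equations with $\phi_1-\phi_2$. Since $-e^{-\phi}$ has positive derivative,
we get
\begin{equation}\label{eq:uniq}
\|\phi_1-\phi_2\|_{H^1}\le C\|v_1-v_2\|,
\end{equation}
where $C$ depends on the sup norms of $v_i$, $1/v_i$, $\phi_i$ and
$\partial_x\phi_i$. This proves uniqueness.

Now put $N=ve^{-\phi}=1-\la^2E_x$. We know that $|N-1|+|E|\le C\eta$. From
$-\la^2E_{xx}=N_x=N(v_x/v-vE)$ we obtain the identity
\[
(1-\la^2\partial_x^2)E-v_x=(1-vN)E+(N/v-1)v_x.
\]
Subtract the same identity for the profile. Since $\tilde N=-\la^2\tE_x$ and
$|\bar E|\le Cw$, the result is
\[
\bigl|(1-\la^2\partial_x^2)(\tE-J\tv_x)\bigr|
\le C\eta\bigl(|\tE|+|\tE_x|+|\tv_x|\bigr)+Cw|\tv|.
\]
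Take $L^2$ norms, use $\|\tE\|_{H^1}\le\|\tE-J\tv_x\|_{H^1}+C\|\tv_x\|$, and absorb
the small term. This proves \eqref{eq:E}, and also $\|\tE\|_{H^1}\le C\cD^{1/2}$.
Finally,
\[
\tilde F=\la^2\tE_x+O\bigl(\eta|\tE_x|+\eta|\tE|+w|\tv|\bigr)=\la^2J\tv_{xx}+\cR,
\]
which is \eqref{eq:F} because $\la^2J\partial_x^2=J-1$.
\end{proof}

\subsection{The relative-entropy identity}

For a function $f$ of $V$, write
$f(V|\bar V)=\tilde f-\nabla f(\bar V)\cdot\tilde V$. With $\Phi(z)=z-1-\log z$,
the relative entropy is
\[
H=\tfrac12\tu^2+\en(V|\bar V)
=\tfrac12\tu^2+(\bar\theta+1)\Phi(v/\bar v)+c_v\bar\theta\,\Phi(\theta/\bar\theta).
\]
Both $U$ and $\bar U$ are within $C\eta$ of the left state, so Taylor's formula
gives
\begin{equation}\label{eq:Taylor}
\begin{gathered}
\tilde P=P_1(\tU)+O(\eta|\tU|),\qquad H=H_2(\tU)+O(\eta|\tU|^2),\\
c_0P(V|\bar V)=B(\tU)+O(\eta|\tU|^2).
\end{gathered}
\end{equation}
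Our energy is
\[
\cE=\int_\R aH\dd x-\frac12\int_\R\tv\,(1-J)\tv\dd x.
\]
It is comparable to $\|\tU\|^2$, since $a=1+O(\delta)$, $0\le1-J\le1$ and $P_0>1$.

\begin{lemma}\label{lem:entropy}
Under the hypotheses of Proposition \ref{prop:apriori},
\begin{equation}\label{eq:identity}
\dot\cE=-\delta\av{(KQ-B)(\tU)}-\delta K\ell(\av{\tU})^2
-\int_\R D(\tU_x)\dd x+O(\eta\cD).
\end{equation}
\end{lemma}

\begin{proof}
Barred quantities satisfy $\bar f_t=-(\sigma+\dot X)\bar f_x$. The entropy equation
for the profile is $-\sigma\bar\theta\bar S_x=\bar q_x+\bar\tau\bar u_x$, so
$\bar S_x=O(\delta w)$ by \eqref{eq:profile}. Subtracting the profile equations
from \eqref{eq:gas} gives
\begin{gather*}
\tv_t=\tu_x+\dot Xw,\qquad
\tu_t=(\tilde\tau+\tilde F-\tilde P)_x+\dot X\bar u_x,\\
\theta\tilde S_t=\tilde q_x+\df{\tau u_x}+(\sigma\tz+\dot X\theta)\bar S_x.
\end{gather*}
By the chain rule and $\nabla\en=(-P,\theta)$,
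\begin{align*}
H_t&=\tu\tu_t-\tilde P\tv_t+\tz\tilde S_t
-P(V|\bar V)\bar v_t+\theta(V|\bar V)\bar S_t\\
&=-(\tu\tilde P)_x+\tu(\tilde\tau+\tilde F)_x+\frac\tz\theta\tilde q_x
+\dot X(\bar u_x\tu-w\tilde P)+(\sigma+\dot X)wP(V|\bar V)+h,
\end{align*}
where
\[
h=\frac\tz\theta\Bigl(\df{\tau u_x}+(\sigma\tz+\dot X\theta)\bar S_x\Bigr)
-(\sigma+\dot X)\bar S_x\,\theta(V|\bar V).
\]
We have
\[
|h|\le C|\tz|\bigl(\tu_x^2+w|\tu_x|+w^2|\tv|\bigr)
+C\delta w\bigl(|\tU|^2+|\dot X||\tU|\bigr),
\]
so $\int|h|\dd x\le C\eta\cD$ by \eqref{eq:small}. Since $a_x=Kw$ and
$a_t=-(\sigma+\dot X)Kw$, integration by parts gives
$\ddt\int aH\dd x=I_1+I_2+I_3+I_4+O(\eta\cD)$, with
\begin{align*}
I_1&=\int_\R w\bigl\{K\tu\tilde P+(\sigma+\dot X)\bigl(aP(V|\bar V)-KH\bigr)\bigr\}\dd x,
&I_2&=\dot X\int_\R a(\bar u_x\tu-w\tilde P)\dd x,\\
I_3&=-\int_\R\bigl\{(a\tu)_x\tilde\tau+(a\tz/\theta)_x\,\tilde q\bigr\}\dd x,
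&I_4&=-\int_\R(a\tu)_x\tilde F\dd x.
\end{align*}

For $I_1$ and $I_2$ we use \eqref{eq:Taylor}, \eqref{eq:small}, $\bar u_x=-\sigma w$
and $\sigma+\dot X=c_0+O(\eta)$:
\[
I_1=-\delta\av{(KQ-B)(\tU)}+O(\eta\cG),\qquad
I_2=\delta\dot X\ell(\av{\tU})+O(\eta\cG).
\]
By \eqref{eq:shift}, these give the first two terms of \eqref{eq:identity}. Next,
\[
(a\tu)_x=\tu_x+\cR,\quad\tilde\tau=\mu\tu_x+\cR,\quad
(a\tz/\theta)_x=\tz_x/\theta_0+\cR,\quad\tilde q=\kappa\tz_x+\cR,
\]
so $I_3=-\int D(\tU_x)\dd x+O(\eta\cD)$. Finally, the mass equation gives
$(a\tu)_x=\tv_t+\cR$. Both $\tv_t$ and $(1-J)\tv$ have $L^2$ norm at most
$C\cD^{1/2}$, so \eqref{eq:F} yields
\[
I_4=\int_\R(\tv_t+\cR)\bigl((1-J)\tv+\cR\bigr)\dd x
=\frac12\ddt\int_\R\tv\,(1-J)\tv\dd x+O(\eta\cD).\qedhere
\]
\end{proof}

\subsection{The leading-order estimate}

\begin{lemma}\label{lem:zero}
Under the hypotheses of Proposition \ref{prop:apriori},
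\[
\dot\cE+c\bigl(\cG+\|(\tu_x,\tz_x)\|^2\bigr)\le C\eta\cD.
\]
\end{lemma}

\begin{proof}
We first recall why the Poincar\'e inequality of \cite[Lemma 2.9]{KV} holds. Regard
$f\in H^1(\R)$ as a function of $y\in(0,1)$. By Cauchy--Schwarz and Fubini,
\begin{align*}
\av{(f-\av f)^2}&=\iint_{y_1<y_2}(f(y_2)-f(y_1))^2\dd y_1\dd y_2\\
&\le\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}f_y^2\dd y\dd y_1\dd y_2
=\frac12\int_0^1y(1-y)f_y^2\dd y.
\end{align*}
Since $y_x=w/\delta$, the first formula in \eqref{eq:profile} gives
\[
\|f_x\|^2=\int_0^1f_y^2\,y_x\dd y\ge2(b-C\delta)\,\delta\av{(f-\av f)^2}.
\]
Write $\tU=M+Z$ with $M=\av{\tU}$. Applying the last inequality to $\tu$ and $\tz$,
we obtain
\[
\frac45\int_\R D(\tU_x)\dd x\ge\frac32b\delta\av{D(Z)}
\]
for small $\delta$. Because $\av Z=0$, the average of any quadratic form in $\tU$
is its value at $M$ plus its average on $Z$. Thus \eqref{eq:identity} gives
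\[
\dot\cE+\frac15\int_\R D(\tU_x)\dd x
\le-\delta(KQ+K\ell^2-B)(M)-\delta\av{(KQ+\tfrac32bD-B)(Z)}+C\eta\cD.
\]
By Lemma \ref{lem:forms}, the first two terms on the right sum to at most
$-c\delta(|M|^2+\av{|Z|^2})=-c\cG$.
\end{proof}

\subsection{Derivative estimates}\label{sec:der}

Let $A=\theta_0+J$. Subtracting the profile equations from \eqref{eq:Lag}, we get
\begin{equation}\label{eq:linear}
\begin{cases}
\tv_t=\tu_x+f_1,\\
\tu_t=A\tv_x-\tz_x+\mu\tu_{xx}+f_2,\\
c_v\tz_t=-\theta_0\tu_x+\kappa\tz_{xx}+f_3,
\end{cases}
\end{equation}
where $f_1=\dot Xw$ and
\begin{align*}
f_2&=\dot X\bar u_x+(\tE-J\tv_x)+\df{(\theta/v^2-\theta_0)v_x-\beta\theta_x}
+\mu\partial_x\df{\beta u_x},\\
f_3&=c_v\dot X\bar\theta_x+\df{(\theta_0-p)u_x}+\df{\tau u_x}
+\kappa\partial_x\df{\beta\theta_x}.
\end{align*}
Write $(\cdot,\cdot)_1$ for the inner product of $H^1$, and set
\[
\mathcal L=\frac12\Bigl((A\tv_x,\tv_x)_1+\|\tu_x\|_{H^1}^2
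+\frac{c_v}{\theta_0}\|\tz_x\|_{H^1}^2\Bigr),\qquad\mathcal K=-(\tu,\tv_x)_1.
\]

\begin{lemma}\label{lem:der}
Under the hypotheses of Proposition \ref{prop:apriori}, for almost every $t$,
\begin{gather}
\|f_1\|_{H^2}+\|(f_2,f_3)\|_{H^1}\le C\eta\cD^{1/2},\label{eq:f}\\
\dot{\mathcal L}+c\|(\tu_{xx},\tz_{xx})\|_{H^1}^2\le C\eta\cD,\label{eq:L}\\
\dot{\mathcal K}+c\|\tv_x\|_{H^1}^2\le C\|(\tu_x,\tz_x)\|_{H^2}^2+C\eta\cD.\label{eq:K}
\end{gather}
\end{lemma}

\begin{proof}
The terms of $f_i$ containing $\dot X$ are bounded by \eqref{eq:profile} and
\eqref{eq:small}, and $\tE-J\tv_x$ is bounded by \eqref{eq:E}. Apart from
$\df{\tau u_x}$, the other terms are built from expressions
\[
\df{\psi(U)z_x}=\psi(U)\tilde z_x+\tilde\psi\,\bar z_x,\qquad z\in\{v,u,\theta\},
\]
where $\psi$ vanishes at the left state. By \eqref{eq:mult}, the first summand is
$O(\eta\cD^{1/2})$ in $H^1$, and also in $H^2$ if $z=u$ or $z=\theta$. The second
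summand and its first two derivatives are bounded pointwise by
$Cw(|\tU|+|\tU_x|+|\tU_{xx}|)$, so it is $O(\delta\cD^{1/2})$ in $H^2$. Lastly,
$\df{\tau u_x}=\tau\tu_x+\tilde\tau\bar u_x$. Here multiplication by $\tau$ or by
$\bar u_x$ has norm $O(\eta)$ on $H^1$, and
$\tilde\tau=\mu\tu_x+\mu\df{\beta u_x}$ is $O(\cD^{1/2})$ in $H^1$. This proves
\eqref{eq:f}.

In particular, $\tv_t\in L^2(0,T;H^2)$ and $(\tu_t,\tz_t)\in L^2(0,T;H^1)$, so
$\mathcal L$ and $\mathcal K$ are absolutely continuous. The operator $A$ is
bounded and self-adjoint, commutes with $\partial_x$, and satisfies $A\ge\theta_0$.
The first-order terms of \eqref{eq:linear} therefore cancel in $\dot{\mathcal L}$,
and
\begin{align*}
\dot{\mathcal L}&=-\mu\|\tu_{xx}\|_{H^1}^2-\frac\kappa{\theta_0}\|\tz_{xx}\|_{H^1}^2
+(A\tv_x,\partial_xf_1)_1-(\tu_{xx},f_2)_1-\frac1{\theta_0}(\tz_{xx},f_3)_1,\\
\dot{\mathcal K}&=-(A\tv_x,\tv_x)_1+(\tz_x-\mu\tu_{xx}-f_2,\tv_x)_1
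+(\tu_x,\tu_x+f_1)_1.
\end{align*}
Now \eqref{eq:L} and \eqref{eq:K} follow from \eqref{eq:f} and Young's inequality.
\end{proof}

\subsection{Closure and proof of Theorem \ref{thm:st}}\label{sec:close}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
For a small fixed $\nu>0$, the functional $\cE+\mathcal L+\nu\mathcal K$ is
comparable to $\|\tU\|_{H^2}^2$. By Lemmas \ref{lem:zero} and \ref{lem:der},
\[
\ddt(\cE+\mathcal L+\nu\mathcal K)+c\cD\le C(\delta_0+\varepsilon_1)\cD.
\]
Choose $\delta_0,\varepsilon_1$ so small that the right-hand side is at most
$c\cD/2$, and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:st}]
We may assume that $\delta_0,\varepsilon_1\le\varepsilon_2$, the constant of Lemma
\ref{lem:local}. Decrease $\varepsilon_*$ so that $\delta\le\delta_0$, and let
$\varepsilon_0=\varepsilon_1/(2\sqrt{C_0})$. Lemma \ref{lem:local} gives a unique
strong solution on a maximal interval $[0,T^*)$. The continuous function
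$\|\tU(t)\|_{H^2}$ never reaches $\varepsilon_1$, since at the first such time
Proposition \ref{prop:apriori} would bound it by $\varepsilon_1/2$. Hence Lemma
\ref{lem:local} continues the solution from any $t<T^*$ for a fixed time $T_0$.
Thus $T^*=\infty$ and $\int_0^\infty\cD\dd t<\infty$.

By \eqref{eq:linear} and \eqref{eq:f}, $\|\tU_t\|\le C\cD^{1/2}$. So both
$\|\tU_x\|^2$ and its derivative $-2\int\tU_{xx}\cdot\tU_t\dd x$ are $O(\cD)$, and
are integrable on $(0,\infty)$. It follows that $\|\tU_x\|\to0$, and then
$\|\tU\|_{L^\infty}^2\le2\|\tU\|\|\tU_x\|\to0$. By \eqref{eq:small}, $\dot X\to0$.
Finally, $\phi=\log v-\log(1-\la^2E_x)$, so \eqref{eq:E} gives
\[
\|\tp\|_{L^\infty}\le C\bigl(\|\tv\|_{L^\infty}+\|\tE\|_{H^2}\bigr)
\le C\bigl(\|\tv\|_{L^\infty}+\|\tv_x\|\bigr)\longrightarrow0.
\]
This proves \eqref{eq:limit}.
\end{proof}

\appendix

\section{The center-manifold theorem}\label{app:cm}

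We use the following finite-dimensional case of the center-manifold theorem with
a parameter \cite[Chapter 2, Theorem 3.3]{HI}.

\begin{theorem}\label{thm:cm}
Let $\sF(Y,s)$ be a smooth vector field near $(Y_-,c_0)\in\R^4\times\R$, where
$\sF(Y_-,c_0)=0$ and $Y_-$ has first component $1$. Suppose that the only
eigenvalue of $\partial_Y\sF(Y_-,c_0)$ on the imaginary axis is $0$, that it is
algebraically simple, and that it has an eigenvector $R_0$ with first component
$1$. Then for each integer $n\ge2$ there are a neighborhood $\mathcal N_n$ of
$Y_-$ and a $C^n$ map $\cY(v,s)$, defined near $(1,c_0)$ and with first component
$v$, such that $\cY(1,c_0)=Y_-$, $\cY_v(1,c_0)=R_0$, and for all $s$ near $c_0$:
\begin{enumerate}
\item $\sF(\cdot,s)$ is tangent to the curve $v\mapsto\cY(v,s)$ in $\mathcal N_n$;
\item every solution of $Y'=\sF(Y,s)$ that remains in $\mathcal N_n$ for all
$\zeta\in\R$ lies on this curve.
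\end{enumerate}
\end{theorem}

The curve is usually given as a graph over $\R R_0$. Since $R_0$ has first
component $1$, the inverse function theorem allows us to use $v$ as its parameter.

\section{Local existence and uniqueness}\label{app:loc}

\begin{lemma}\label{lem:local}
There are $\varepsilon_2,T_0>0$ such that, if $\delta\le\varepsilon_2$ and the
initial data lie within $\varepsilon_2$ in $H^2$ of a translate of $U^S$, then
\eqref{eq:Lag} has a strong solution on $[0,T_0]$. On any interval $[0,T]$, the
initial data determine at most one solution with $v,\theta>0$ whose difference
from the traveling wave lies in $C([0,T];H^2\times H^3)$.
\end{lemma}

\begin{proof}
Use bars and tildes with a constant shift $X$. By Lemma \ref{lem:Poisson}, $\tE$ is
a Lipschitz function of $\tv$ in $H^2$. The system is
\begin{equation}\label{eq:fixed}
\tv_t=\tu_x,\qquad\tu_t-\mu\tu_{xx}=\mu(\beta\tu_x)_x+g_2,\qquad
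c_v\tz_t-\kappa\tz_{xx}=\kappa(\beta\tz_x)_x+g_3,
\end{equation}
with
\[
g_2=\mu(\tilde\beta\bar u_x)_x-\tilde p_x+\tE,\qquad
g_3=\kappa(\tilde\beta\bar\theta_x)_x+\df{(\tau-p)u_x}.
\]
Since $H^1$ is an algebra, $g_2$ and $g_3$ are uniformly Lipschitz functions of
$\tU$, from a small ball of $H^2$ to $H^1$. They vanish at $\tU=0$.

For $T\le1$, consider the ball of radius $\varrho$ for the norm
\[
\|\tU\|_{C([0,T];H^2)}+\|(\tu,\tz)\|_{L^2(0,T;H^3)}.
\]
Map $\tU$ in this ball to the solution, with the given data, of the three linear
equations obtained by evaluating the right-hand sides of \eqref{eq:fixed} at
$\tU$. A solution of the heat equation $z_t-\alpha z_{xx}=f$, $\alpha>0$, satisfies
\[
\|z\|_{C([0,T];H^2)}+\|z\|_{L^2(0,T;H^3)}
\le C_\alpha\bigl(\|z(0)\|_{H^2}+\|f\|_{L^2(0,T;H^1)}\bigr).
\]
By this estimate and \eqref{eq:mult}, our map has Lipschitz constant at most
$C(\delta+\varrho+\sqrt T)$, and the image of $0$ has norm at most $C\varepsilon_2$.
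Choosing first $\varrho$ and $T=T_0$, and then $\varepsilon_2$, small, we obtain a
contraction of the ball. Its fixed point is a strong solution.

For uniqueness, let $W=U_1-U_2$ be the difference of two solutions. The first
$x$-derivatives of both solutions are bounded, and $\|E_1-E_2\|\le C\|W\|$ by
\eqref{eq:uniq}. Testing the difference of the fluid equations in \eqref{eq:Lag}
with $W$ gives
\[
\ddt\|(W_1,W_2,\sqrt{c_v}\,W_3)\|^2+c\|\partial_x(W_2,W_3)\|^2
\le C\|W\|\bigl(\|W\|+\|\partial_x(W_2,W_3)\|\bigr),
\]
with constants depending on the two solutions. By Young's and Gronwall's
inequalities, $W=0$.
\end{proof}

\end{document}
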